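\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\Rot}{\mathcal R}
\newcommand{\spc}{\mathfrak s}

\begin{document}

\title[Periodic Floer homology without monotonicity]
{Periodic Floer homology and Seiberg--Witten Floer cohomology without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Taubes identified the integral periodic Floer homology of an
area-preserving surface diffeomorphism with a version of Seiberg--Witten Floer
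cohomology, provided that the homology class is monotone. We show that the
integral theory is defined, and that the isomorphism holds, under a weaker
condition which is met whenever the relevant Chern class lies, up to sign, in
the interior of the rotation cone of the map. In a pseudo-Anosov mapping class
this gives an open cone of Chern classes for which the isomorphism holds at
every value of the flux.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed, connected, oriented surface of genus $g$ with an area
form, let $f$ be an area-preserving diffeomorphism of $F$, and let $M$ be its
mapping torus. Periodic Floer homology, defined by Hutchings \cite{H1}, is
built from the periodic orbits of $f$ and depends on a class
$\Gamma\in H_1(M;\Z)$. Lee and Taubes \cite{LT} proved that it is isomorphic
to a version of Seiberg--Witten Floer cohomology. With integer coefficients,
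both the definition and their theorem require $\Gamma$ to be \emph{monotone}:
a certain Chern class must lie on the line spanned by the class of the area
form. If $b_1(M)>1$ and the flux is generic, no class is monotone, and one has
had to pass to completed (Novikov) coefficients. This article replaces that
line by a cone which is determined by the dynamics of $f$ and often has
non-empty interior. The precise statement is in Section~\ref{sec:iso}. We
first recall the two Floer theories and the facts about them that we use.

\subsection{Periodic Floer homology}\label{sec:pfh}

Our set-up is that of \cite[\S1.1]{LT}.

\subsubsection*{The geometry of $M$}
Write $t\colon M\to\R/2\pi\Z$ for the fibration. A \emph{fibered form} is a
closed 2-form $w$ on $M$ with $dt\wedge w>0$. Its \emph{vector field} $v$ is
defined by $\iota_vw=0$ and $dt(v)=1$. The first return map of $v$ on a fiber
$F$ preserves $w|_F$, and the flow identifies $M$ with the mapping torus of
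this map. So a fibered form amounts to an area form together with an
area-preserving map. From now on $w$ is the form that describes $f$, and
$\phi_\tau$ is the flow of its vector field $v$. The \emph{period} of a closed
orbit is its degree over the circle. We assume that $w$ is
\emph{non-degenerate}: no iterate of the linearized return map of a closed
orbit has the eigenvalue $1$.

Fix $\Gamma\in H_1(M;\Z)$, with Poincar\'e dual $e_\Gamma$ and degree
$d=\langle e_\Gamma,[F]\rangle$. Put
\[
c_\Gamma=2e_\Gamma+c_1(\ker dt),\qquad\text{so that}\qquad
\langle c_\Gamma,[F]\rangle=2(d+1-g).
\]
The class $\Gamma$ is \emph{monotone} for $w$ if $[w]$ is a multiple of
$c_\Gamma$ in $H^2(M;\R)$.

\subsubsection*{The generators and the grading}
An \emph{orbit set} is a finite sum of closed orbits with positive integer
multiplicities. A \emph{generator} is an orbit set in the class $\Gamma$ whose
hyperbolic orbits have multiplicity one. Let $P\subset M$ be the union of the
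finitely many closed orbits of period at most $d$. Every orbit set of degree
$d$ lies in $P$.

For orbit sets $\Theta_\pm$, let $H_2(M;\Theta_+,\Theta_-)$ be the set of
relative homology classes of 2-chains with boundary $\Theta_+-\Theta_-$. Each
such class $Z$ has an index $I(Z)\in\Z$, which depends only on $Z$ and on the
linearized flow along $\Theta_\pm$. The index is additive under
concatenation, and
\begin{equation}\label{eq:index}
I(Z)-I(Z')=\langle c_\Gamma,Z-Z'\rangle
\end{equation}
when $\Theta_\pm$ are in the class $\Gamma$. It defines a relative
$\Z/p$-grading, where $p$ is the divisibility of $c_\Gamma$ modulo torsion.

\subsubsection*{Pseudoholomorphic curves}
Let $s$ be the coordinate on $\R$. Let $\J_w$ be the set of $\R$-invariant
almost complex structures $J$ on $\R\times M$ that send $\partial_s$ to $v$,
are tamed by $ds\wedge dt+w$, and preserve the tangent planes of the fibers
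along $P$. The quadratic form $w(u,Ju)$ descends to the quotient by
$\operatorname{span}(\partial_s,v)$, and it is positive definite there, since
it is so on the tangent planes of the fibers. The \emph{energy} of a
$J$-holomorphic curve is the integral of $w$ over it. A \emph{$J$-holomorphic
current} is a finite sum, with positive integer multiplicities, of
irreducible $J$-holomorphic subvarieties of finite energy.

For generators $\Theta_\pm$, let $\M_1(\Theta_+,\Theta_-)$ be the set of
$J$-holomorphic currents of index one that are asymptotic to $\Theta_\pm$ as
$s\to\pm\infty$, and that consist of one embedded curve and of cylinders over
closed orbits disjoint from it. Write $\M_1$ for the union of these sets over
all pairs of generators. The residual subset $\J_{1w}\subset\J_w$ is defined
in \cite[\S2.2]{LT} by two requirements:
\begin{itemize}
\item[{[J1]}] The deformation operator of each irreducible $J$-holomorphic
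subvariety is surjective.
\item[{[J2]}] The leading asymptotic terms at the ends of the curves in $\M_1$
satisfy the genericity conditions [J2a] and [J2b] of \cite{LT}. These involve
only the curves in $\M_1$ and the germ of $J$ along $\R\times P$.
\end{itemize}
We fix $J\in\J_{1w}$, and use three facts from the foundations of the theory.
\begin{itemize}
\item[(F1)] A locally finite sum of $J$-holomorphic curves in $\R\times M$,
with positive integer multiplicities, finite total energy and slices of degree
$d$, is a $J$-holomorphic current asymptotic to orbit sets of degree $d$. See
\cite[\S9]{H1}, \cite[\S5.3]{H2} and \cite[\S1.1]{LT}.
\item[(F2)] A $J$-holomorphic current between orbit sets of degree $d$ that is
not $\R$-invariant has $I\ge1$. If $I=1$ and the orbit sets are generators,
then it belongs to $\M_1$. See \cite[\S9]{H1} and
\cite[Proposition 3.7]{H2}.
\item[(F3)] For each $L$, the set $\M_{1L}$ of elements of $\M_1$ with energy
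at most $L$ is finite modulo $\R$. See \cite[Theorem 1.8]{H1} and
\cite[\S6.3]{LT}.
\end{itemize}

\subsubsection*{The differential}
The coefficient of $\Theta_-$ in $\partial\Theta_+$ is the signed count of
$\M_1(\Theta_+,\Theta_-)/\R$. The signs come from coherent orientations of the
deformation operators \cite[\S9]{HT}. More generally, a \emph{local system}
$\Lambda$ is a module over $\Z[H_2(M;\Z)]$, and with these coefficients each
curve is also weighted by its relative homology class. If $\Gamma$ is
monotone, then \eqref{eq:index} fixes the energy on each
$\M_1(\Theta_+,\Theta_-)$, so the count is finite by (F3). The resulting
homology is denoted by $HP_*(f,\Gamma;\Lambda)$. For other classes it is
defined in \cite[\S6]{LT} only when $\Lambda$ is complete with respect to the
energy.

\subsection{Seiberg--Witten Floer cohomology}

The plane field $\ker dt$ and the class $\Gamma$ determine a
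$\mathrm{Spin}^{\mathbb C}$ structure $\spc_\Gamma$ with first Chern class
$c_\Gamma$. When this class is not torsion, Kronheimer and Mrowka
\cite[Chapters 29--31]{KM} define Floer cohomologies
$HM^*(M,\spc_\Gamma,c_+;\Lambda)$ and $HM^*(M,\spc_\Gamma,c_-;\Lambda)$ using
positive and negative monotone perturbations. They depend only on $M$,
$\spc_\Gamma$ and $\Lambda$, and the first is the ordinary Seiberg--Witten
Floer cohomology. Here $\Lambda$ is viewed as a local system on the
configuration space through $H_2(M;\Z)\cong H^1(M;\Z)$, as in
\cite[\S6.3]{LT}. Write $c(d)=c_+$ if $d<g-1$, and $c(d)=c_-$ if $d>g-1$.

\begin{thm}[{Lee--Taubes \cite[Theorems 1.2 and 6.6]{LT}}]\label{thm:LT}
If $w$ is non-degenerate, $J\in\J_{1w}$ and $\Gamma$ is monotone for $w$, then
for every local system $\Lambda$ there is an isomorphism
$HP_*(f,\Gamma;\Lambda)\cong HM^{-*}(M,\spc_\Gamma,c(d);\Lambda)$ that
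reverses the relative $\Z/p$-gradings.
\end{thm}

\subsection{The isomorphism theorem}\label{sec:iso}

A finite $\phi$-invariant Borel measure $\mu\ge 0$ on $M$ has a class
$[\mu]\in H^2(M;\R)$, dual to its asymptotic cycle \cite{Sc}. It is defined by
\[
\langle[\theta]\cup[\mu],[M]\rangle=\int_M\theta(v)\,d\mu
\qquad\text{for all closed 1-forms }\theta .
\]
These classes form a closed convex cone $\Rot(f)$, the \emph{rotation cone},
whose base is the compact set of classes of probability measures. It contains
the Poincar\'e duals of the closed orbits. It also contains $[w]$, which is
the class of the measure $dt\wedge w$.

\begin{defn}
The class $\Gamma$ is \emph{quasi-monotone} for $f$ if
\[
\lambda\,c_\Gamma=[w]+[\mu]
\]
for some $\lambda\in\R$ and some finite invariant measure $\mu\geq 0$.
\end{defn}

Monotone classes are the case $\mu=0$. If $c_\Gamma$ or $-c_\Gamma$ is an
interior point of $\Rot(f)$, then $\Gamma$ is quasi-monotone, since a small
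multiple of $[w]$ can be subtracted without leaving the cone. Pairing with
$[F]$ shows that a quasi-monotone class has $\lambda\ne0$ and $d\neq g-1$.

\begin{thm}\label{thm:main}
Let $f$ be non-degenerate, let $J\in\J_{1w}$, and let $\Gamma$ be
quasi-monotone for $f$. Then:
\begin{enumerate}
\item The set $\M_1/\R$ is finite. Thus the periodic Floer complex is defined
with coefficients in $\Z$, or in any local system, without completion.
\item There are a non-degenerate fibered form $w'$ on $M$ for which $\Gamma$
is monotone, and $J'\in\J_{1w'}$, such that $(w,J)$ and $(w',J')$ have the
same generators, the same gradings, and the same set $\M_1$ with the same
signs.
\item For every local system $\Lambda$, and in particular for $\Lambda=\Z$,
there is an isomorphism
\[
HP_*(f,\Gamma;\Lambda)\cong HM^{-*}(M,\spc_\Gamma,c(d);\Lambda)
\]
that reverses the relative $\Z/p$-gradings.
\end{enumerate}
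\end{thm}

There is a sufficient condition that involves only the topology of the
fibration. Among the classes in $H^1(M;\R)$ represented by nowhere vanishing
closed 1-forms, let $\mathcal F$ be the connected component containing $[dt]$.
For $g\ge2$ this is the open cone over a fibered face of the Thurston norm
ball \cite{Th}.

\begin{cor}\label{cor:cone}
Suppose that $\langle u\cup c_\Gamma,[M]\rangle\ne0$ for every non-zero $u$ in
the closure of $\mathcal F$. Then Theorem~\ref{thm:main} applies to every
non-degenerate area-preserving map in the mapping class of $f$, whatever its
flux. In particular, $HP_*(f,\Gamma;\Z)$ depends only on $\Gamma$ and the
mapping class.
\end{cor}

In a pseudo-Anosov mapping class the Thurston norm is non-degenerate, so the
closure of $\mathcal F$ contains no line. The hypothesis then holds for all
$c_\Gamma$ in a non-empty open cone, and the number of such classes of degree
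$d$ grows like $d^{\,b_1(M)-1}$. By comparison, Theorem~\ref{thm:LT} applies to
at most one class of each degree modulo torsion, and to none unless $[w]$ is a
multiple of a rational class.

The next corollary shows that the range of Theorem~\ref{thm:main} is
asymptotically optimal in large degree whenever $\Rot(f)$ has interior.

\begin{cor}\label{cor:sharp}
Let $g\geq1$, let $f$ be non-degenerate, and consider classes of degree
$d>2g-2$.
\begin{enumerate}
\item If $\Gamma$ is quasi-monotone, then $HP_*(f,\Gamma;\Z)$ is non-zero. It
is isomorphic to the bar version $\overline{HM}{}^{-*}(M,\spc_\Gamma,c_b)$ at
the balanced perturbation.
\item If $e_\Gamma\notin\Rot(f)$, then assertion (3) of
Theorem~\ref{thm:main} is false for $\Lambda=\Z$.
\item If $\Rot(f)$ has non-empty interior, then among the classes of degree
$d$ with $e_\Gamma\in\Rot(f)$, the proportion that are quasi-monotone tends to
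$1$ as $d\to\infty$.
\end{enumerate}
\end{cor}

\subsubsection*{Remarks}
(1) The condition $\pm c_\Gamma\in\Rot(f)$ is not sufficient. Let $g\ge3$, and
let $f$ be the time-one map of an area-preserving flow with $2g-2$ saddles, no
other zeros and no closed trajectories. Let $\Gamma$ be the class of a saddle,
so that $-c_\Gamma=(2g-4)e_\Gamma\in\Rot(f)$. There are $2g-2$ generators, all
of the same parity, and so $HP_*(f,\Gamma;\Z)=\Z^{2g-2}$. The Seiberg--Witten
group has rank $2g+2$, as one sees by applying Theorem~\ref{thm:LT} and
\cite[Appendix B]{LT} to a Hamiltonian map. For classes that are not
quasi-monotone we prove no isomorphism.

(2) To our knowledge, Theorem~\ref{thm:LT} has remained the general result for
integer coefficients. Later work, such as \cite{CPZ} and \cite{EH}, develops
twisted versions and spectral invariants, and uses either monotone classes or
Novikov coefficients. In degree one the theory is the Floer homology of fixed
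points, and more is known there. Cotton-Clay \cite[Proposition 3.1]{C} proved
that it is defined and invariant for every non-degenerate map in a
pseudo-Anosov mapping class. His argument shows that the components of the
twisted loop space are simply connected, and it is specific to degree one.

(3) The idea of changing the flux by inserting area along an orbit appears in
the work of Prasad \cite{Pr}. He blows up a fixed point and attaches a disk in
order to make a rotation vector rational. It is a relative of the symplectic
inflation of Lalonde and McDuff \cite{LM}. Approximating invariant measures by
smooth closed forms goes back to Sullivan \cite{Su}, and the duality between
such measures and cross-sections to Schwartzman \cite{Sc} and Fried \cite{Fr}.
What is new here is that an arbitrary invariant measure can be inserted
without changing any curve counted by the differential.

\subsubsection*{Proving the isomorphism theorem}
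The curves of index one and bounded energy project to a compact set
$S\subset M$, which contains no orbit outside $P$. In Section~\ref{sec:form}
we construct fibered forms in the class $2([w]+[\mu])$ whose vector fields are
uniformly close to $v$ and equal to $v$ near $S$. The class $\Gamma$ is
monotone for these forms, and the old curves remain holomorphic. In
Section~\ref{sec:curves} we show that no new curves of index one appear. The
vector fields converge only in $C^0$, so we use compactness for integral
currents. The energy bound for the deformed data is independent of the energy
cut-off used to define $S$, and this gives the finiteness of $\M_1/\R$.
Section~\ref{sec:proofs} completes the proofs. Gauge theory enters the proof
of Theorem~\ref{thm:main} only through Theorem~\ref{thm:LT}.

\subsection{Notation and conventions}

Norms refer to a fixed metric on $M$ and to the product metric on
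$\R\times M$. The symbol $c_0$ denotes a positive constant that is independent
of the index $n$ and of the small parameters $\varepsilon,\delta$, and that may
change from line to line.

Put $\vol=dt\wedge w$. A vector field $X$ corresponds to the 2-form
$\iota_X\vol$, which is closed exactly when $\dv X=0$. In that case $[X]$
denotes its cohomology class. For example, $[v]=[w]$. For a 1-form $\theta$ we
write $\langle\theta,X\rangle=\int_M\theta(X)\vol$. A \emph{density} is a
smooth function $\rho\ge0$ with $\int_M\rho\vol=1$.

\section{Deforming the fibered form}\label{sec:form}

\subsection{The deformation}

In this section $S\subset M$ is any compact set containing $P$ such that
\begin{equation}\label{eq:thin}
\text{no orbit of $v$ outside $P$ is contained in $S$.}
\end{equation}

\begin{prop}\label{prop:form}
Let $\mu$ be a finite invariant measure. There is a compact set
$W\subset M\setminus S$ such that, for every $\varepsilon>0$, some fibered form
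$w'$ with vector field $v'$ has the following properties:
\begin{enumerate}
\item $[w']=2[w]+[\mu]$;
\item $dt\wedge w'\ge dt\wedge w$;
\item $v'=v$ outside $W$, and $|v'-v|\le\varepsilon$ everywhere.
\end{enumerate}
\end{prop}

It will matter that $W$ is independent of $\varepsilon$. The proposition is
proved in Section~\ref{sec:formproof}.

\subsection{Preliminary constructions}

Write each vector field as $X=h_Xv+Y_X$, where $h_X=dt(X)$. Say that $X$ is
\emph{parallel off $W$} if $Y_X=0$ outside $W$, and that it is
\emph{$\varepsilon$-positive} if $|Y_X|\le\varepsilon h_X$. Both properties are
preserved by sums and by positive scalar multiples. For a function $\rho$ and
$\tau\in\R$, define
\[
T_\tau\rho=\Big(\int_0^\tau\rho\circ\phi_{-\sigma}\,d\sigma\Big)\,v .
\]
Since the flow preserves $\vol$,
\begin{equation}\label{eq:T}
\dv T_\tau\rho=\rho-\rho\circ\phi_{-\tau},\qquad
\langle\theta,T_\tau\rho\rangle=\int_M\rho\,G_\tau\vol ,
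\end{equation}
where $G_\tau=\int_0^\tau\theta(v)\circ\phi_\sigma\,d\sigma$.

The first lemma moves the transverse part of a vector field away from $S$.

\begin{lemma}\label{lem:sweep}
\begin{enumerate}
\item Every class in $H^2(M;\R)$ is the class of a divergence-free vector
field that is parallel off a compact subset of $M\setminus S$.
\item If $\rho,\rho'$ are densities supported in $M\setminus P$, then
$\rho-\rho'$ is the divergence of a vector field that is parallel off a compact
subset of $M\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases there is a field $X$ with the required class or divergence and
with compact support in $M\setminus P$. For (1), this is because a tubular
neighborhood of $P$ has $H^2=0$. For (2), it is because $M\setminus P$ is
connected.

By \eqref{eq:thin} and a partition of unity, we can write $X=\sum_jX_j$ and
find times $\tau_j$ such that $\phi_{\tau_j}(\operatorname{supp}X_j)$ is
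disjoint from $S$. Put
\[
X'=\sum_j\big((\phi_{\tau_j})_*X_j+T_{\tau_j}(\dv X_j)\big).
\]
This field is parallel off $\bigcup_j\phi_{\tau_j}(\operatorname{supp}X_j)$,
and $\dv X'=\dv X$ by \eqref{eq:T}. If $\theta$ is closed, then
$\phi_\tau^*\theta=\theta+dG_\tau$, so
\[
\langle\theta,(\phi_{\tau_j})_*X_j\rangle
=\langle\theta,X_j\rangle-\int_MG_{\tau_j}\dv X_j\,\vol .
\]
By \eqref{eq:T} again, $\langle\theta,X'\rangle=\langle\theta,X\rangle$. Thus
$X'$ has the class of $X$ when $\dv X=0$.
\end{proof}

The second lemma approximates an ergodic measure by orbit segments whose
endpoints stay away from $S$. The case that needs care is that of a measure
carried by $P$.

\begin{lemma}\label{lem:segments}
Let $\mu$ be an ergodic invariant probability measure. There are points
$x,y\in M\setminus S$, points $x_n\to x$, and times $\tau_n\to\infty$ such that
$\phi_{\tau_n}(x_n)\to y$ and
\begin{equation}\label{eq:average}
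\frac1{\tau_n}\int_0^{\tau_n}\theta(v)(\phi_\sigma x_n)\,d\sigma
\longrightarrow\int_M\theta(v)\,d\mu
\qquad\text{for all closed }\theta .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to find such data with $x,y\notin P$. Indeed, by \eqref{eq:thin}
we can then move each endpoint off $S$ by flowing for a fixed time, and this
does not affect \eqref{eq:average}.

Suppose that $\mu(P)=0$. By the theorems of Birkhoff and Poincar\'e, there is a
recurrent point $x\notin P$ whose forward orbit is equidistributed for $\mu$.
Take $x_n=y=x$, and let the $\tau_n$ be suitable return times.

Otherwise $\mu$ is carried by a single orbit $\gamma\subset P$. Let $N$ be a
closed tubular neighborhood of $\gamma$ with $N\cap P=\gamma$. On $N$, a closed
form $\theta$ differs from $(\int\theta(v)\,d\mu)\,dt$ by an exact form. Hence
\eqref{eq:average} holds for any segments that lie in $N$ and whose durations
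tend to infinity.

Almost every point for $\vol$ is recurrent in both directions of time. Suppose
that some such point of $N\setminus\gamma$ has its forward or its backward
orbit in $N$. Then we use longer and longer pieces of this half-orbit, with
both $x$ and $y$ equal to that point. If there is no such point, take a
sequence of recurrent points of $N\setminus\gamma$ that converges to a point of
$\gamma$. The maximal orbit segments in $N$ through these points have both
endpoints on $\partial N$, and their durations tend to infinity. After passing
to a subsequence, the endpoints converge to points $x,y\in\partial N$.
\end{proof}

For the third lemma, a \emph{flow box} is a relatively compact piece
$B=(-2a,2a)\times D$ of a chart with coordinates $(\tau,z_1,z_2)$, where $D$ is
a disk about $0$, $v=\partial_\tau$, $dt=d\tau$ and $w=dz_1\wedge dz_2$. Every
point of $M$ is the center of arbitrarily small flow boxes.

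\begin{lemma}\label{lem:focus}
Fix a flow box $B$, and points $u_0$ and $u_1=u_0+(a,0,0)$ in $B$. For small
$\delta>0$, let $\rho_0$ and $\rho_1$ be densities supported within distance
$\delta$ of $u_0$ and $u_1$ respectively. Then there is a
$c_0\delta$-positive vector field $X$, supported in $B$, with
$\dv X=\rho_0-\rho_1$ and $\int_M|X|\vol\le c_0$. The constant depends only on
$B$.
\end{lemma}

\begin{proof}
In the coordinates of $B$, put
\[
X(u)=\int_0^1\!\int_{\R^3}\xi\;\rho_0(u-\sigma\xi)\,
\rho_1\big(u+(1-\sigma)\xi\big)\,d\xi\,d\sigma .
\]
This field is smooth, and it is supported in the convex hull of the supports of
$\rho_0$ and $\rho_1$. Only vectors $\xi$ within $c_0\delta$ of $(a,0,0)$
contribute, which gives the positivity and the integral bound. On the product
$\rho_0(u-\sigma\xi)\rho_1(u+(1-\sigma)\xi)$, the operator $\xi\cdot\nabla_u$
acts as $-\partial_\sigma$. Therefore
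\[
\dv X(u)=\int_{\R^3}\big(\rho_0(u)\rho_1(u+\xi)-\rho_0(u-\xi)\rho_1(u)\big)
\,d\xi=\rho_0(u)-\rho_1(u).\qedhere
\]
\end{proof}

\subsection{The proof of Proposition~\ref{prop:form}}\label{sec:formproof}

\subsubsection*{Part 1: One ergodic measure}
Let $\mu$ be an ergodic probability measure. We claim that there is a compact
set $W_\mu\subset M\setminus S$ with the following property. For each
$\varepsilon>0$ there are sequences of vector fields $X_n^+$ and $X_n^0$, all
parallel off $W_\mu$, such that
\begin{equation}\label{eq:claim}
\begin{gathered}
X_n^+\text{ is $\varepsilon$-positive},\qquad \sup|X_n^0|\to0,\\
\dv(X_n^++X_n^0)=0,\qquad [X_n^++X_n^0]\to[\mu].
\end{gathered}
\end{equation}

Take $x,y,x_n,\tau_n$ from Lemma~\ref{lem:segments}. Choose flow boxes $B_x$
and $B_y$, with the same $a$, that are centered at $x$ and $y$ and whose
closures miss $S$. Fix one density supported in each box, and apply
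Lemma~\ref{lem:sweep}(2) to this pair. Let $W_\mu$ be the union of the
resulting compact set with the closures of the two boxes. Two densities
supported in the same box differ by the divergence of a field supported in that
box. So for \emph{any} densities $\sigma_x$ and $\sigma_y$ supported in $B_x$
and $B_y$, there is a field that is parallel off $W_\mu$ and has divergence
$\sigma_y-\sigma_x$.

Given $\varepsilon$, choose $\delta$ so that the fields from
Lemma~\ref{lem:focus} are $\varepsilon$-positive in both boxes. Fix densities
$\sigma_x$ and $\sigma_y$ supported within $\delta$ of $\phi_{-a}(x)$ and
$\phi_a(y)$ respectively. Fix a field $X^0$ that is parallel off $W_\mu$ and
has $\dv X^0=\sigma_y-\sigma_x$.

For large $n$, choose a density $\rho_n$ concentrated so close to $x_n$ that:
\begin{itemize}
\item $\rho_n$ is supported within $\delta$ of $x$, and
$\rho_n\circ\phi_{-\tau_n}$ is supported within $\delta$ of $y$;
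\item every orbit that starts in $\operatorname{supp}\rho_n$ stays within $1/n$
of the orbit of $x_n$ for time $\tau_n$.
\end{itemize}
Lemma~\ref{lem:focus} gives $\varepsilon$-positive fields $X_n^x$ and $X_n^y$,
supported in $B_x$ and $B_y$, with
\[
\dv X_n^x=\sigma_x-\rho_n,\qquad
\dv X_n^y=\rho_n\circ\phi_{-\tau_n}-\sigma_y .
\]
Set
\[
X_n^+=\tau_n^{-1}\big(X_n^x+T_{\tau_n}\rho_n+X_n^y\big),\qquad
X_n^0=\tau_n^{-1}X^0 .
\]
The field $T_{\tau_n}\rho_n$ is a non-negative multiple of $v$, so $X_n^+$ is
$\varepsilon$-positive and parallel off $W_\mu$. The four divergences cancel by
\eqref{eq:T}. For closed $\theta$, the fields $X_n^x$, $X_n^y$ and $X^0$
contribute $O(1/\tau_n)$ to $\langle\theta,X_n^++X_n^0\rangle$. The remaining
term tends to $\int\theta(v)\,d\mu$, by \eqref{eq:T}, \eqref{eq:average} and
the choice of $\rho_n$. This proves the claim.

\subsubsection*{Part 2: The general case}
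The classes of invariant probability measures form a compact convex subset of
a finite-dimensional space. Each of its extreme points is the class of an
ergodic measure. By Carath\'eodory's theorem, $[\mu]$ is therefore a finite sum
$\sum_im_i[\mu_i]$, where $m_i\geq0$ and each $\mu_i$ is an ergodic probability
measure. Use Lemma~\ref{lem:sweep}(1) to choose divergence-free fields
$E_1,\dots,E_b$ whose classes are a basis of $H^2(M;\R)$. Choose a compact set
$W\subset M\setminus S$ that contains every $W_{\mu_i}$ and off which every
$E_k$ is parallel.

Given $\varepsilon$, add the fields from Part 1 for the measures $\mu_i$, with
weights $m_i$. The class of the sum differs from $[\mu]$ by an error that tends
to zero. Remove the error with a combination of the $E_k$, and include this
correction in $X_n^0$. We obtain fields that are parallel off $W$, satisfy
\eqref{eq:claim}, and have $[X_n^++X_n^0]=[\mu]$ exactly.

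Put $X=2v+X_n^++X_n^0$, with $n$ so large that $|h_{X_n^0}|\le1$ and
$|Y_{X_n^0}|\le\varepsilon$. Then
\[
h_X\ge1+h_{X_n^+}\geq 1,\qquad
|Y_X|\le\varepsilon h_{X_n^+}+\varepsilon\le\varepsilon h_X .
\]
The closed form $w'=\iota_X\vol$ has class $2[w]+[\mu]$ and satisfies
$dt\wedge w'=h_X\vol$. Its vector field is $v+Y_X/h_X$. This gives (1)--(3).
\qed

\section{Pseudoholomorphic curves for the deformed data}\label{sec:curves}

Assume now that $\Gamma$ is quasi-monotone. After doubling the defining
relation, we have a class
\[
e=2[w]+[\mu]
\]
that is a multiple of $c_\Gamma$. We take $d>0$. (If $d\le0$, there is at most
one generator and no relative class of index one. Then $P$ and $S$ are empty,
and Theorem~\ref{thm:main} needs only Lemma~\ref{lem:data} below.)

\subsection{An energy bound}

\begin{lemma}\label{lem:energy}
There is a constant $L_0$ with the following property. For every compact set
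$W\subset M\setminus P$ there is $\varepsilon>0$ such that
\[
\int_Zw'\le L_0
\]
whenever $Z$ is a relative class of index one between generators, and $w'$ is a
fibered form in the class $e$ whose vector field equals $v$ outside $W$ and is
within $\varepsilon$ of $v$.
\end{lemma}

The constant $L_0$ does not depend on $W$.

\begin{proof}
Since $e$ is a multiple of $c_\Gamma$, equation \eqref{eq:index} shows that
$\int_Zw'$ has the same value for all classes of index one between a given pair
of generators. So we need to treat only finitely many classes $Z$. Fix one of
them, and write $\partial Z=\sum_\gamma n_\gamma\gamma$.

We claim that there is an integrable 1-form $\beta$ on $M$, smooth on
$M\setminus P$, such that $\beta(v)$ is bounded and
\begin{equation}\label{eq:beta}
\int_Z\eta=\int_M\beta\wedge\eta\qquad\text{for all closed 2-forms }\eta .
\end{equation}
Near an orbit $\gamma\subset P$, choose tubular coordinates
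$(\tau,z)\in S^1\times\mathbb C$. Put
$\beta_\gamma=\pm\chi(|z|)\,d(\arg z)/2\pi$, where $\chi$ is a cut-off function
equal to $1$ near $0$. As $v$ is tangent to $\gamma$, we have $dz(v)=O(|z|)$,
and so $\beta_\gamma(v)$ is bounded. With the right sign, Stokes' theorem gives
\[
\int_M\beta_\gamma\wedge d\alpha=\int_\gamma\alpha+\int_M\eta_\gamma\wedge\alpha
\]
for every 1-form $\alpha$, where $\eta_\gamma$ is a smooth closed 2-form. Put
$\beta_0=\sum n_\gamma\beta_\gamma$ and $\eta_0=\sum n_\gamma\eta_\gamma$.
Taking $\alpha$ closed shows that $\eta_0$ is exact, say $\eta_0=d\beta_1$.
Then the functional
\[
\eta\mapsto\int_Z\eta-\int_M(\beta_0-\beta_1)\wedge\eta
\]
vanishes on exact forms. By Poincar\'e duality it is given on closed forms by
$\int_M\beta_2\wedge\eta$ for a smooth 1-form $\beta_2$. The form
$\beta=\beta_0-\beta_1+\beta_2$ proves the claim.

Given $W$, choose $\varepsilon$ with $\varepsilon\sup_W|\beta|\le1$. If $v'$ is
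the vector field of $w'$, then $\beta\wedge w'=\beta(v')\,dt\wedge w'$. Hence
\eqref{eq:beta} gives
\[
\int_Zw'\le\big(1+\sup|\beta(v)|\big)\int_Mdt\wedge w'
=2\pi\langle e,[F]\rangle\big(1+\sup|\beta(v)|\big).
\]
Let $L_0$ be the largest of these finitely many numbers.
\end{proof}

\subsection{The modified almost complex structures}

Fix any $L\ge L_0$. Let $S$ be the union of $P$ with the projections to $M$ of
all elements of $\M_{1L}$.

\begin{lemma}\label{lem:thin}
The set $S$ is compact and satisfies \eqref{eq:thin}.
\end{lemma}

\begin{proof}
By (F3), $S$ is the union of $P$ and the projections of finitely many
irreducible curves $C$, none of which is $\R$-invariant. Their ends converge to
$P$, so $S$ is compact.

For any orbit $\ell$, the surface $\R\times\ell$ is an immersed $J$-holomorphic
curve. If it shared an open piece with $C$, then $C$ would share an open piece
with each of its small translates. By unique continuation, $C$ would then be
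$\R$-invariant. So the intersections of the two curves are isolated in their
domains, and are countable in number. Thus an orbit outside $P$ meets $S$ in a
countable set.
\end{proof}

\begin{lemma}\label{lem:data}
There are a compact set $W\subset M\setminus S$ and a sequence $(w_n,J_n)$ with
the following properties, where $v_n$ is the vector field of $w_n$.
\begin{enumerate}
\item $w_n$ is a non-degenerate fibered form in the class $e$, and
$dt\wedge w_n=h_n\vol$ with $h_n\ge1$.
\item $v_n=v$ and $J_n=J$ outside $W$. Moreover, $v_n\to v$ and $J_n\to J$
uniformly.
\item The closed orbits of $v_n$ with period at most $d$ are those in $P$.
\item $J_n$ belongs to $\J_{w_n}$ and satisfies {\rm[J1]}.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:form} with $\varepsilon=1/n$. Enlarge $W$, keeping
it compact and disjoint from $S$, so that its interior $O$ contains the
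original set. Since $M\setminus O$ is the closure of $M\setminus W$, smooth
objects that agree outside $W$ agree to infinite order on $M\setminus O$. We
discard finitely many $n$ as needed.

\emph{Step 1: Non-degeneracy.}
Add to each form a term $dH\wedge dt$, where $H$ is a function that vanishes
outside $O$. This changes neither the class nor $dt\wedge w_n$. Near a point of
$O$ on a closed orbit, such perturbations realize all infinitesimal variations
of the 1-jet of the area-preserving return map. So the usual transversality
argument \cite{Ro} gives arbitrarily $C^\infty$-small $H$ for which all closed
orbits that meet $O$ are non-degenerate. A closed orbit that misses $O$ is an
orbit of $v$ with the same linearized return map, and it is non-degenerate by
hypothesis. We take $H$ small enough that $v_n$ still converges to $v$.

\emph{Step 2: Short orbits.}
Suppose that, for infinitely many $n$, a closed orbit of $v_n$ with period at
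most $d$ meets $W$. By the Arzel\`a--Ascoli theorem, a subsequence converges to
a cover of a closed orbit of $v$ that has period at most $d$ and meets $W$. This
is impossible because $W\cap P=\emptyset$. So (3) holds for large $n$.

\emph{Step 3: The almost complex structures.}
The plane field $TM\cap J(TM)$ is $J$-invariant and transverse to $v$, and
hence transverse to $v_n$ for large $n$. Define $J_n$ to agree with $J$ on this
plane field and to send $\partial_s$ to $v_n$. Then (2) holds.

Put $\bar w_n=w_n/h_n=\iota_{v_n}\vol$. These forms converge uniformly to $w$.
So for large $n$ the form $ds\wedge dt+\bar w_n$ is positive on $J_n$-complex
lines, with a uniform lower bound. As in Section~\ref{sec:pfh}, it follows that
$\bar w_n$ is non-negative on such lines. Thus, on $J_n$-complex lines,
\begin{equation}\label{eq:tame}
0\le\bar w_n\le w_n,\qquad
\text{area form}\le c_0\,(ds\wedge dt+\bar w_n).
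\end{equation}
In particular $J_n\in\J_{w_n}$.

\emph{Step 4: Regularity.}
The Sard--Smale argument for [J1] varies the almost complex structure near one
point where the projection of the curve to $M$ is injective and immersed. Such
points are dense in any irreducible curve that is not $\R$-invariant. So an
arbitrarily small perturbation of $J_n$ within $\J_{w_n}$, vanishing outside
$O$, makes the deformation operator surjective for all such curves that meet
$\R\times O$. We take it small enough to preserve (2) and \eqref{eq:tame}. A
curve that misses $\R\times O$ is $J$-holomorphic, has finite $w$-energy by
\eqref{eq:tame}, and has the same deformation operator for $J$ and $J_n$. This
operator is surjective because $J\in\J_{1w}$. Finally, the operator of a
cylinder over a non-degenerate orbit is invertible.
\end{proof}

By (2) and (3), the pairs $(w_n,J_n)$ and $(w,J)$ have the same generators and
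the same index function. Let $\M_1^n$ be the version of $\M_1$ for
$(w_n,J_n)$. By Lemma~\ref{lem:energy}, for large $n$ we have
\begin{equation}\label{eq:L0}
\int_Cw_n\le L_0\qquad\text{for all }C\in\M_1^n .
\end{equation}

\subsection{Compactness}

The first lemma is a version of Gromov compactness that needs no bound on the
genus and only uniform convergence of $J_n$. For smooth convergence the
argument can be found in \cite{DW}. We use the following regularity theorem
\cite{DSS}, see also \cite{RT}: a two-dimensional integral cycle that is
semicalibrated by a smooth 2-form is a smooth surface with locally constant
multiplicity, away from a locally finite set.

\begin{lemma}\label{lem:compact}
For $n$ in an infinite set, let $C_n$ be a $J_n$-holomorphic current between
orbit sets of degree $d$, with $\int_{C_n}w_n\le L_0$. Then a subsequence
converges weakly to a $J$-holomorphic current $C$ between orbit sets of degree
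$d$. Along this subsequence:
\begin{enumerate}
\item any limit of points $z_n\in C_n$ lies in $C$;
\item for every open interval $U\subset\R$,
\[
\int_{C\cap(U\times M)}w\le\liminf\int_{C_n\cap(U\times M)}w_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The integral of $ds\wedge dt$ over $C_n\cap([a,b]\times M)$ is $2\pi d(b-a)$.
So \eqref{eq:tame} bounds the area of this piece by $c_0(L_0+2\pi d(b-a))$. By
the Federer--Fleming theorem, a subsequence converges weakly to a locally
integral cycle $C$.

Choose an $\R$-invariant $J$-Hermitian metric with fundamental form $\omega$,
and let $\|\cdot\|$ denote the mass measure for this metric. On $J_n$-complex
lines, $\omega$ is at least $1-o(1)$ times the area form. So for each smooth,
compactly supported function $\chi\ge0$,
\[
\|C\|(\chi)\le\liminf\|C_n\|(\chi)\le\limsup\|C_n\|(\chi)
\le C(\chi\omega)\le\|C\|(\chi).
\]
Therefore $\|C_n\|\to\|C\|$, and $C$ is semicalibrated by $\omega$. By
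Wirtinger's inequality and the regularity theorem, $C$ is a locally finite sum
of $J$-holomorphic curves with positive integer multiplicities.

For compactly supported $\chi(s)$ with $0\le\chi\le1$, the area bound and
\eqref{eq:tame} give
\[
C(\chi w)=\lim C_n(\chi\bar w_n)\le\liminf C_n(\chi w_n).
\]
This proves (2), and it bounds the energy of $C$ by $L_0$. Testing against
$\chi\,ds\wedge dt$ shows that $C$ has degree $d$. So (F1) applies to $C$.

It remains to prove (1). Let $A(r)$ be the area of $C_n$ in the ball of small
radius $r$ about a point of $C_n$. The fixed symplectic form $ds\wedge dt+w$
tames all the $J_n$ with a uniform constant. Its integral over this part of
$C_n$ depends only on the boundary, and by the isoperimetric inequality it is
at most $c_0$ times the square of the length of the boundary. With the coarea
formula, this gives $A(r)\le c_0A'(r)^2$ for almost every $r$. Hence
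$A(r)\ge r^2/c_0$, uniformly in $n$. Since $\|C_n\|\to\|C\|$, assertion (1)
follows.
\end{proof}

\begin{prop}\label{prop:avoid}
For all sufficiently large $n$, every element of $\M_1^n$ is disjoint from
$\R\times W$.
\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence and translating, we have fixed
generators $\Theta_\pm$ and currents $C_n\in\M_1^n(\Theta_+,\Theta_-)$ that
meet $\{0\}\times W$. By \eqref{eq:L0}, Lemma~\ref{lem:compact} applies to any
sequence of translates of the $C_n$. We pass to further subsequences without
comment.

Let $N$ be a union of disjoint closed tubular neighborhoods $N_\gamma$ of the
orbits in $P$, chosen disjoint from $W$. Call $s\in\R$ \emph{exterior} for
$C_n$ if the slice of $C_n$ at $s$ is not contained in the interior of $N$. In
particular, $0$ is exterior.

\emph{Step 1: Exterior slices carry energy.}
We claim that there is $\hbar>0$ such that, for large $n$ and each exterior
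$s$, the integral of $w_n$ over the part of $C_n$ in $(s-1,s+1)\times M$ is at
least $\hbar$. If not, Lemma~\ref{lem:compact} gives a limit of translates that
has zero energy in $(-1,1)\times M$ and contains a point $(0,x)$ with
$x\notin P$. A component through this point is tangent to
$\operatorname{span}(\partial_s,v)$ on an open set. By unique continuation it
is a cylinder over a closed orbit, whose period is at most $d$. Then $x\in P$,
which is a contradiction.

\emph{Step 2: The limit.}
By Step 1, a set of exterior values with pairwise distances at least $2$ has at
most $L_0/\hbar$ elements. Choose a maximal such set containing $0$, and group
together the elements whose distances stay bounded. We obtain a number $R$ and
exterior values $s_n^1<\dots<s_n^k$, one of which is $0$, such that
$s_n^{i+1}-s_n^i\to\infty$ and every exterior value lies within $R$ of some
$s_n^i$.

Let $C^i$ be the limit of the translates of $C_n$ by $-s_n^i$, and let
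$\Theta^i_\pm$ be its orbit sets. Each $C^i$ has a point outside $\R\times P$,
so it is not $\R$-invariant. The one that corresponds to $s_n^i=0$ meets
$\{0\}\times W$.

On any interval without exterior values, the degree of the part of a slice of
$C_n$ that lies in $N_\gamma$ is constant. By weak convergence, this degree
divided by the period of $\gamma$ is the multiplicity of $\gamma$ in the
adjacent limiting orbit sets. Hence
\[
\Theta^1_-=\Theta_-,\qquad\Theta^i_+=\Theta^{i+1}_-,\qquad
\Theta^k_+=\Theta_+ .
\]

\emph{Step 3: The homology class.}
The difference $[C_n]-\sum_i[C^i]$ is now an element of $H_2(M;\Z)$. Every class
in $H^2(M;\R)$ is represented by a closed form $\eta$ that vanishes on $N$. Such
a form vanishes on $C_n$ except where $s$ is within $R$ of some $s_n^i$. So weak
convergence gives $\int_{C_n}\eta\to\sum_i\int_{C^i}\eta$. The group
$H_2(M;\Z)\cong H^1(M;\Z)$ is finitely generated and torsion-free, so the
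difference is zero for large $n$. Therefore
\[
\sum_{i=1}^kI(C^i)=I(C_n)=1 .
\]
By (F2), we have $k=1$ and $C^1\in\M_1(\Theta_+,\Theta_-)$. The energy of $C^1$
is at most $L_0\le L$, so $C^1$ projects into $S$. But $C^1$ meets
$\{0\}\times W$, and $W$ is disjoint from $S$. This contradiction proves the
proposition.
\end{proof}

\section{Proofs of the isomorphism theorem and its corollaries}
\label{sec:proofs}

\subsection{The proof of Theorem~\ref{thm:main}}

Fix $L\ge L_0$ and construct $S$, $W$ and $(w_n,J_n)$ as in
Section~\ref{sec:curves}. Take $n$ so large that \eqref{eq:L0} and
Proposition~\ref{prop:avoid} hold.

Each element of $\M_{1L}$ lies in $\R\times S$, and $J_n=J$ near this set. So it
belongs to $\M_1^n$. Conversely, each element of $\M_1^n$ misses $\R\times W$,
and so it is $J$-holomorphic. Outside $W$ we have $\bar w_n=w$, so its
$w$-energy is at most $L_0$ by \eqref{eq:tame} and \eqref{eq:L0}. Thus
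\[
\M_{1L}\subset\M_1^n\subset\M_{1L_0}\subset\M_{1L}.
\]
The number $L\ge L_0$ was arbitrary, and $L_0$ does not depend on it.
Consequently $\M_1=\M_{1L_0}$, and (F3) gives assertion (1).

We have also shown that $\M_1^n=\M_1$, and that $J_n=J$ in a neighborhood of
each of these curves and of $\R\times P$. Hence $J_n$ inherits [J2] from $J$,
and $J_n\in\J_{1w_n}$ by Lemma~\ref{lem:data}. The curves have the same
deformation operators and the same asymptotic operators for $J$ and $J_n$. So,
with the same orientation choices for the generators, they have the same signs.
The class $[w_n]=e$ is a multiple of $c_\Gamma$, which says that $\Gamma$ is
monotone for $w_n$. This proves (2) with $(w',J')=(w_n,J_n)$.

The two complexes are therefore equal, for any local system. In particular, the
differential for $(w,J)$ has square zero. The flow of $v_n$ identifies $M$ with
the mapping torus of its return map. This identification preserves the
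fibration and the orientation, and so it preserves $c_\Gamma$ and
$\spc_\Gamma$. Theorem~\ref{thm:LT}, applied to $(w_n,J_n)$, now gives (3).
\qed

\subsection{The proof of Corollary~\ref{cor:cone}}

An isotopy identifies the fibered mapping tori of any two maps in the same
mapping class. So it suffices to show that $\Gamma$ is quasi-monotone for an
arbitrary fibered form $w$ on $M$.

Write $u\cdot x=\langle u\cup x,[M]\rangle$. Let $\mathcal D\subset H^1(M;\R)$
be the convex cone of classes $u$ such that $u\cdot x>0$ for every non-zero
$x\in\Rot(f)$. It contains $[dt]$. We recall the argument from \cite{Sc} which
shows that $\mathcal D\subset\mathcal F$. Represent $u\in\mathcal D$ by a closed
form $\theta$, and consider the cohomologous forms
\[
\theta_T=\frac1T\int_0^T\phi_\tau^*\theta\,d\tau .
\]
Suppose that there are arbitrarily large $T$ for which $\theta_T(v)\le0$ at
some point. Then the normalized time measures on the corresponding orbit
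segments accumulate at an invariant probability measure $\nu$ with
$u\cdot[\nu]\le0$. This contradicts $u\in\mathcal D$. So $\theta_T$ vanishes
nowhere for large $T$. Since $\mathcal D$ is connected, it lies in
$\mathcal F$.

The set $\overline{\mathcal F}\setminus\{0\}$ is connected. So for one choice of
sign, the class $x=\pm c_\Gamma$ is positive on all of it. By compactness of the
unit sphere, $x-\varepsilon[w]$ is also positive on it for small
$\varepsilon>0$. If $u$ is non-negative on $\Rot(f)$, then
$u+\delta[dt]\in\mathcal D$ for all $\delta>0$. So
$u\in\overline{\mathcal F}$, and hence $u\cdot(x-\varepsilon[w])\ge0$. A closed
convex cone equals its double dual, and therefore
$x-\varepsilon[w]\in\Rot(f)$. Dividing by $\varepsilon$ shows that $\Gamma$ is
quasi-monotone. \qed

\subsection{The proof of Corollary~\ref{cor:sharp}}

When $g\ge1$ and $d>2g-2$, the adjunction inequality and the exact sequence of
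Kronheimer and Mrowka give
\[
HM^*(M,\spc_\Gamma,c_-;\Z)\cong\overline{HM}{}^*(M,\spc_\Gamma,c_b);
\]
see the proof of \cite[Corollary 1.5]{LT}. The group on the right is non-zero
for every non-torsion $\mathrm{Spin}^{\mathbb C}$ structure; see \cite{CPZ} and
\cite[Theorem 1]{CPPZ}. Assertion (1) now follows from
Theorem~\ref{thm:main}. If $e_\Gamma\notin\Rot(f)$, then no orbit set represents
$\Gamma$, and the periodic Floer complex is zero. This gives (2).

For (3), let $\Pi$ be the intersection of $\Rot(f)$ with the affine hyperplane
$\langle x,[F]\rangle=1$. It is a compact convex set with non-empty interior in
that hyperplane. As $\Gamma$ ranges over the classes of degree $d$, the points
$e_\Gamma/d$ range, with constant multiplicity, over a translate of a fixed
lattice scaled by $1/d$. If $e_\Gamma/d\in\Pi$, then $c_\Gamma/(2d+2-2g)$ lies
in the same hyperplane, at distance $O(1/d)$ from $e_\Gamma/d$. So $c_\Gamma$ is
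interior to $\Rot(f)$ unless $e_\Gamma/d$ is within $O(1/d)$ of the boundary of
$\Pi$. These exceptions make up a proportion $O(1/d)$ of the lattice points in
$\Pi$. \qed

\end{document}
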